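\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{{\bf R}}\newcommand{\C}{{\bf C}}
\newcommand{\om}{\omega}\newcommand{\eps}{\varepsilon}\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}\newcommand{\si}{\sigma}\newcommand{\de}{\delta}\newcommand{\p}{\partial}
\newcommand{\Ll}{{\cal L}}\newcommand{\Qq}{{\cal Q}}\newcommand{\Hh}{{\cal H}}
\newcommand{\Uu}{{\cal U}}\newcommand{\Aa}{{\cal A}}\newcommand{\bH}{\overline H}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\nul}{null}\DeclareMathOperator{\area}{area}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\title{Hofer's $L^\infty$-geometry:\\ index, nullity and stability of Hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
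\begin{document}
\maketitle

\noindent{\bf Abstract}\medskip

We study the local minima of Hofer's length functional on a closed symplectic manifold. According to Lalonde and McDuff, a local minimum with finitely many fixed extrema has a fixed minimum and a fixed maximum where the linearized flow has no short closed trajectories. We show that this fails in every dimension $\ge4$, and replace it by an inequality which needs no hypothesis on the extrema: a $C^1$-local minimum has a fixed minimum and a fixed maximum whose index is at most their nullity. The inequality is optimal, and it is false for $C^\infty$-local minima. We also characterize the $C^\infty$-local minima in general. When the extrema are clean, as they are for circle actions, stability means that certain vector bundles have no nowhere vanishing section.

\section{Introduction}

Let $(M,\om)$ be a closed connected symplectic manifold of dimension $2n$. A Hamiltonian $H_t$, $0\le t\le1$, generates a path $\ga=\{\phi_t\}$ from the identity by the rule $\om(X_{H_t},\cdot)=dH_t$. The Hofer length of this path is
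$$\Ll(\ga)=\int_0^1(\max H_t-\min H_t)\,dt .$$
We assume throughout that $\ga$ is {\bf regular}, meaning that no $H_t$ is constant. Following \cite{LM1}, we call $\ga$ a {\bf stable} geodesic if it is a local minimum of $\Ll$ among paths with the same endpoints, for the $C^\infty$-topology on maps $M\times[0,1]\to M$. If the same holds for the $C^1$-topology, we call it {\bf $C^1$-stable}. A path which minimizes length, even just in its homotopy class, is $C^1$-stable. A stable geodesic has a {\bf fixed minimum}, that is, a point at which every $H_t$ is minimal, and likewise a fixed maximum \cite[Proposition 2.1]{LM1}.

Ustilovsky \cite{U} related stability to closed trajectories of the linearized flow at non-degenerate fixed extrema. Lalonde and McDuff \cite[Theorem 1.6]{LM1} stated the following extension. If $\ga$ is stable, and if $n=1$ or the fixed extrema are finite in number, then at some fixed minimum and some fixed maximum the linearized flow has no non-constant closed trajectory in time less than $1$. They proved in \cite{LM3} that the corresponding condition for times $\le1$ is sufficient. The necessary condition has since been quoted in this form, for example in \cite[Theorem 1.4]{KL}. Later work has mainly concerned global minimality when there are no such trajectories \cite{MS,KL,Oh}, the Morse theory of non-degenerate geodesics \cite{Sa}, and circle actions \cite{MT,KS}. Here we allow the fixed extrema to be arbitrarily degenerate and to form an arbitrary closed set.

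\subsection{Stability: necessary conditions}

Let $B_t$ be the Hessian of $H_t$ at a fixed extremum $q$, and put $K_q=\bigcap_t\ker B_t$. For $\la>0$ let $Z_\la(q)$ be the space of paths $x$ in $T_qM$ with
$$\om(\dot x,\cdot)=\la B_tx,\qquad x(0)=x(1).$$
Its constant elements form $K_q$. We define the {\bf index} and {\bf nullity} of $q$ by
$$E_q=\bigoplus_{0<\la<1}Z_\la(q)/K_q,\qquad \ind q=\dim E_q,\qquad \nul q=\dim K_q,$$
and call $q$ {\bf resonant} if $Z_1(q)\ne K_q$. The index is finite; it is the Morse index of the second variation (\S3.1). For autonomous $H$ it counts, with multiplicity, the closed trajectories of the linearized flow in time less than $1$.

\begin{theorem}\label{main}
Every $C^1$-stable geodesic, and in particular every length-minimizing regular path, has a fixed minimum and a fixed maximum at which $\ind q\le\nul q$.
\end{theorem}

On a surface, positive nullity forces index $0$, so the conclusion there is $\ind q=0$. In higher dimensions the inequality cannot be improved for any non-resonant linearized flow.

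\begin{theorem}\label{examples}
Let $B_t$ be a smooth non-resonant path of non-negative quadratic forms on $\R^{2n}$, with index $k$ and nullity $d$. Then $M$ carries a path with exactly one fixed maximum and one fixed minimum, whose Hessian at the minimum is $B_t$ in a Darboux chart, and which is
\begin{description}
\item[(i)] $C^1$-stable, if $k\le d$;
\item[(ii)] stable, if $d<k\le(d+1)(d+2)/6$.
\end{description}
\end{theorem}

The Hessian of $\la\pi|z|^2$ on $\C^{n-1}\times\C$ has $k=2\lfloor\la\rfloor$ and $d=2n-2$, and is non-resonant when $\la$ is not an integer. Taking $1<\la<2$ shows that {\em the assertion of \cite[Theorems 1.6 and 4.10]{LM1} about finitely many fixed extrema is false on every $M$ of dimension $\ge4$}. In dimension $4$ the counterexample is given near its minimum by
\begin{equation}\label{ex}
H_t(y,z)=\la\pi\,\bigl|z-e^{-2\pi it}|y|^2y\bigr|^2,\qquad (y,z)\in\C^2 .
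\end{equation}
The proof of \cite[Lemma 4.9]{LM1} requires a bound $H_t\ge{\rm const}\,\de^2$ on an annulus of radius $\de$ about the minimum. This can be arranged when the nullity vanishes, but not in general.

Taking $n=4$ and $4<\la<5$ in (ii) shows that Theorem~\ref{main} does not extend to geodesics which are merely stable. We do not know exactly which pairs $(k,d)$ occur for these.

\subsection{Characterizations of stability}

Call the set $F$ of fixed minima (or maxima) {\bf clean} if it is a submanifold with $T_qF=K_q$, and lies in a submanifold $Z$ of fixed points of $\phi_1$ with $T_qZ=\ker(d\phi_1(q)-{\rm id})$, for all $q\in F$. The second condition holds with $Z=F$ when no point of $F$ is resonant. Over a clean $F$ the spaces $E_q$ form a vector bundle $E$.

\begin{theorem}\label{clean}
Suppose that the sets of fixed minima and of fixed maxima are non-empty and clean. Then the following are equivalent: $\ga$ is stable; $\ga$ is $C^1$-stable; neither of the two bundles $E$ has a nowhere vanishing section.
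\end{theorem}

For a circle action we may take $Z=M$. If the normal bundle of an extremal component splits into summands $\nu_i$ with weights $\pm k_i$, where $k_i\ge1$, then $E\cong\bigoplus_i\nu_i^{\oplus(k_i-1)}$. This is the obstruction bundle of McDuff and Tolman \cite{MT}, whose Euler class enters their computation of Seidel elements.

\begin{cor}
A non-trivial Hamiltonian circle action is a stable geodesic if and only if neither of its two extremal obstruction bundles has a nowhere vanishing section.
\end{cor}

Semifree actions were known to be minimal in their homotopy class \cite{MS}. Karshon and Slimowitz \cite{KS} shortened actions under conditions which give this bundle a nowhere vanishing section, and left open whether a non-zero Euler class implies minimality. The corollary settles the local form of that question. As an example of Theorem~\ref{clean}, rotate the fibres of the one-point blow-up of $\C P^2$ through $T$ turns. The extremal spheres have normal Euler numbers $\pm1$, so the path is stable exactly when $T\le2$.

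Our last result covers all paths with a fixed minimum and maximum. Such a path is generated by $H^-=H-\min H_t$ on $(M,\om)$, and also by $H^+=\max H_t-H$ on $(M,-\om)$. Fix a Riemannian metric, and let $r_0$ be half its injectivity radius. A {\bf scrubbing family} for $H=H^\pm$ consists of a number $\eta>0$, loops $x_q(t)$ based at $q$, and functions $c_q(t)$, smooth in $(t,q)\in[0,1]\times M$, such that
\begin{equation}\label{family}
H_t(\exp_{x_q(t)}w)\ \ge\ c_q(t)+\om(\dot x_q(t),w)-\eta|w|^2\quad(|w|\le r_0),\qquad\int_0^1c_q\,dt+\area(x_q)>0 .
\end{equation}
Here $\area$ is the symplectic area of a small spanning disc. The family is {\bf small} if $\eta$ is small, $(t,q)\mapsto x_q(t)$ is $C^\infty$-close to the projection, and the differential of $c$ with respect to $q$ is $C^\infty$-small.

\begin{theorem}\label{general}
A path with a fixed minimum and a fixed maximum is stable if and only if neither $H^-$ nor $H^+$ has arbitrarily small scrubbing families.
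\end{theorem}

For a single $q$, (\ref{family}) describes a scrubbing motion of the kind used in \cite{U,LM1}. The inequalities involve no derivatives in $q$, and $q\mapsto x_q(t)$ need not be symplectic. So scrubbing motions can always be patched together, provided that they can be chosen in a small smooth family. The obstruction to that choice is what keeps (\ref{ex}) stable.

\subsection{Organization of the paper}

In \S2 we express stability as a Hamilton--Jacobi inequality and prove Theorem~\ref{general}. In \S3 we use the second variation to prove the sufficiency in Theorem~\ref{clean}. The necessity, and Theorem~\ref{main}, are proved in \S4. The examples are constructed in \S5, which is independent of \S4. No holomorphic curves are used.

\section{Generating functions and curve-shortening}

From now on $H$ denotes either of $H^\pm$, and $\om$ the corresponding form. Thus $H\ge0$. We put
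$$\mu(t)=\max H_t>0,\qquad\bH=\int_0^1H_t\,dt,\qquad F=\bH^{-1}(0).$$
For a covector $p$, define $X_p$ by $\om(X_p,\cdot)=p$. For a path $g$ starting at the origin of a symplectic vector space, put $\area(g)=\frac12\int_0^1\om(g,\dot g)\,dt$.

\subsection{The Hamilton--Jacobi inequality}

Generating functions have been used in Hofer's geometry since \cite{BP,LM2}. Choose a Weinstein chart $\Psi=(a,b)$ from a neighbourhood of the zero section of $T^*M$ into $M\times M$, with
$$b^*\om-a^*\om=d(p\,dx),\qquad a=x-\tfrac12X_p+O(|p|^2),\qquad b=x+\tfrac12X_p+O(|p|^2).$$
A function $f$ with $C^1$-small differential generates the map $a(x,df)\mapsto b(x,df)$. A family $f_t$ generates a path whose Hamiltonian $G$ is given by
\begin{equation}\label{HJ}
\p_tf_t(x)=G_t\bigl(b(x,df_t(x))\bigr).
\end{equation}
Call a time-dependent function $G$ {\bf $1$-small} if $\sup_t\|dG_t\|_{C^1}$ is small, and {\bf $\infty$-small} if $dG_t$ is $C^\infty$-small on $[0,1]\times M$. For $r=1,\infty$ and $r$-small $G$, equation (\ref{HJ}) has an $r$-small solution with $f_0=0$. We write $f^G=f_1$.

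\begin{lemma}\label{gf}
Let $G,G'$ be sufficiently $1$-small.
\begin{description}
\item[(i)] If $G\le G'$ on an open set $W$, then $f^G\le f^{G'}$ on any compact subset of $W$ given in advance.
\item[(ii)] If the orbit $x(t)$ of $q$ under $G$ is closed, then $f^G(q)=\int G_t(x(t))\,dt+\area(x)$.
\item[(iii)] Suppose $\|dG_t\|_{C^1}\le\eps$. Given $x$, put $m=\int|dG_t(x)|\,dt$ and $g(t)=\int_0^tX_{G_s}(x)\,ds$. Then
$$f^G(x)=\int_0^1G_t(x)\,dt-\area(g)+O(\eps m^2).$$
\end{description}
\end{lemma}
\begin{proof}
(i) The difference $h$ of the two solutions satisfies $\p_th\ge dh(V)$ for a small vector field $V$. Hence it is non-decreasing along the short integral curves of $-V$.

(ii) On the union of the graphs of the $df_t$, the form $p\,dx+(G_t\circ b)\,dt$ is the total differential of $f$. Integrate it along $\Psi^{-1}(q,x(t))$.

(iii) We have $\|df_t\|_{C^1}=O(\eps)$. Differentiating (\ref{HJ}) gives
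$$\p_tdf_t(x)=dG_t(x)+O\bigl(\eps|dG_t(x)|+\eps|df_t(x)|\bigr),$$
so that $X_{f_t}(x)=g(t)+O(\eps m)$. By (\ref{HJ}) again, $\p_tf_t(x)=G_t(x)+\frac12\om(\dot g,X_{f_t}(x))+O(\eps m^2)$. Now integrate.
\end{proof}

A {\bf subsolution} is a family $f_t$ with $f_0=f_1=0$ and $\p_tf_t<H_t(b(x,df_t))$ everywhere. The idea of comparing $H$ with a smaller Hamiltonian also appears in \cite{KL}.

\begin{prop}\label{short}
Let $r=1$ or $\infty$.
\begin{description}
\item[(i)] If there are arbitrarily $r$-small $G$ with $G\le H$ and $f^G>0$, then $\ga$ is not a $C^r$-local minimum of $\Ll$.
\item[(ii)] If $\ga$ is not a $C^r$-local minimum, then $H^-$ or $H^+$ has arbitrarily $r$-small subsolutions.
\end{description}
\end{prop}
\begin{proof}
(i) Choose $\chi:M\to[0,1]$ equal to $1$ near $F$ and supported where $H_t<\mu(t)/2$ for all $t$. Fix $q_0\in F$ and a small $\eps>0$. Put $\beta(t)=G_t(q_0)\le0$ and $\kappa=\sup|G-\beta|$, and take $G$ so small that $\kappa\ll\eps$. Set
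$$G'=\eps H+(1-\eps)\bigl(\chi G+(1-\chi)\beta\bigr)\ \le\ H .$$

We claim that $f^{G'}>0$. Where $\chi=1$ we have $G'\ge G$, so the claim holds on a fixed neighbourhood of $F$ by Lemma~\ref{gf}(i). Next, $f^{\eps H}>0$ off $F$. For the solution of (\ref{HJ}) for $\eps H$ is non-negative and non-decreasing; if it vanishes at $x$ at time $1$, then $df_t(x)=0$ and $H_t(x)=0$ for all $t$. Finally, $0<f^G\le\int\beta+\kappa$ and $G'\ge\eps H+(1-\eps)\beta-\kappa$, so that $f^{G'}\ge f^{\eps H}-2\kappa$. This proves the claim.

Let $\psi_t$ be the flow of $G'$, and let $\theta_t$ be the map with generating function $tf^{G'}$. Then $\theta_1=\psi_1$, so $\ga'=\{\theta_t\psi_t^{-1}\phi_t\}$ has the same endpoints as $\ga$, and it is $C^r$-close to $\ga$. By (\ref{HJ}) the Hamiltonian of $\theta_t$ takes the same values as $f^{G'}$. The Hamiltonian of $\psi_t^{-1}\phi_t$ is $(H-G')\circ\psi_t$. By the choice of $\chi$,
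$$0\le H_t-G_t'\le(1-\eps)(\mu-\beta),\qquad f^{G'}\le\int\max G_t'\,dt\le\int\bigl(\eps\mu+(1-\eps)\beta\bigr)dt .$$
Adding these gives $\Ll(\ga')\le\Ll(\ga)-\min f^{G'}<\Ll(\ga)$.

(ii) Write a nearby shorter path as $\psi_t^{-1}\phi_t$. The loop $\psi_t$ has $r$-small generating functions with $f_0=f_1=0$. Let $G$ be given by (\ref{HJ}), for the original form $\om$. Since the new path is shorter, either $\int\min(H^--G)\,dt>0$ or $\int\min(H^++G)\,dt>0$. In the first case, adding to $f$ a suitable function of $t$ which vanishes at $0$ and $1$ makes $G<H^-$. The second case is the same with $-\om$, $-G$ and $-f$.
\end{proof}

\subsection{Patching scrubbing motions}

\begin{proof}[Proof of Theorem~\ref{general}]
If $\ga$ is not stable, take an $\infty$-small subsolution, with Hamiltonian $G<H$ and flow $\psi_t$. Put $x_q(t)=\psi_t(q)$, and let $c_q(t)$ be $G_t(x_q(t))$ plus a tiny positive constant. Taylor's formula for $G_t$ gives the first inequality of (\ref{family}), and Lemma~\ref{gf}(ii) gives the second.

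Conversely, take a small scrubbing family. Let $R^q_t$ be the function near $q$ defined by the right hand side of the first inequality of (\ref{family}). The loop $x_q$ is an orbit of $R^q$. Therefore $\zeta_q(t)=\Psi^{-1}(q,x_q(t))$ is an orbit of $R^q\circ b$ in $T^*M$, and it begins and ends at $(q,0)$.

Let $N^q_t$ be the Lagrangian disc which the flow of $R^q\circ b$, from time $t$ to time $1$, carries to a disc about $0$ in the fibre $T_q^*M$. These discs are close to the fibres, smoothly in $(t,q)$. So for each $t$ they foliate a fixed neighbourhood of the zero section. Define $\widehat G_t$ on this neighbourhood to be $R^q_t\circ b$ on the leaf $N^q_t$. Then $\widehat G\le H\circ b$, and $\widehat G$ is $\infty$-small. Solve $\p_tf_t=\widehat G_t(x,df_t)$ with $f_0=0$, and define $G$ by (\ref{HJ}). Then $G$ is $\infty$-small and $G\le H$.

It remains to compute $f^G(q)$. The graph of $df_t$ meets $N^q_t$ in a single point $\zeta(t)$. The form $\alpha=p\,dx+(R^q_t\circ b)\,dt$ is closed on the simply connected manifold $\bigcup_tN^q_t\times\{t\}$. The curves $\zeta$ and $\zeta_q$ lie in this manifold and start at $(q,0)$. Both end on the fibre $T_q^*M$, where $\alpha$ vanishes. Along $\zeta$, the form $\alpha$ agrees with the total differential of $f$. Hence
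$$f^G(q)=\int_\zeta\alpha=\int_{\zeta_q}\alpha=\area(x_q)+\int_0^1c_q\,dt>0,$$
and Proposition~\ref{short}(i) applies.
\end{proof}

\section{The second variation and stability}

\subsection{The quadratic form}

Let $q\in F$. We regard $B_t$ both as an operator and as a quadratic form $B_t(\xi)$. For $v\in L^2([0,1],T_qM)$, define $g_v$ by $g_v(0)=0$ and $\om(\dot g_v,\cdot)=\langle B_t^{1/2}v,\cdot\rangle$. On the Hilbert space $\Hh_q=\{v:g_v(1)=0\}$ put
$$\Qq_q(v)=\tfrac12\|v\|^2+\area(g_v).$$
For definite $B_t$ this is, up to a factor, the second variation of \cite{U,LM1}, and it is Clarke's dual action functional \cite{E}.

We have $\area(g_v)=\langle Tv,v\rangle$, where $T$ is compact and self-adjoint and
\begin{equation}\label{T}
\langle Tv,v'\rangle=\tfrac12\int_0^1\om(g_v,\dot g_{v'})\,dt .
\end{equation}
The orthogonal complement of $\Hh_q$ consists of the paths $B^{1/2}c$ with $c$ constant, so $Tv=-\frac12B^{1/2}(g_v+c)$ for some $c$. It follows that the eigenspace of $T$ for the eigenvalue $-1/(2\la)$ is $B^{1/2}Z_\la\cong Z_\la/K_q$. Thus $E_q$ is the negative spectral subspace of $\Qq_q$, and $\ker\Qq_q\cong Z_1/K_q$.

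The constraint defining $\Hh_q$ has rank $2n-\nul q$. Hence $E_q$ and $\ker\Qq_q$ form continuous vector bundles over any subset of $F$ on which $\nul q$ and $\dim Z_1(q)$ are locally constant.

\begin{lemma}\label{limit}
Let $g_j$ be bounded in $L^2([0,1],T_qM)$, and let the continuous paths $u_j$ converge uniformly to $u$. Suppose that
\begin{equation}\label{liminf}
\liminf_j\int_0^1\Bigl(\tfrac12B_t\bigl(\xi_j+\tfrac12g_j-u_j\bigr)+\om(g_j,\dot\xi_j)\Bigr)dt\ \ge\ 0
\end{equation}
for every bounded sequence $\xi_j$ in $W^{1,2}$. Then a subsequence of $g_j$ converges in $L^2$ to some $g_v$, where $v\in\Hh_q$ and $\Qq_q(v)+\langle v,B^{1/2}u\rangle\le0$.
\end{lemma}
\begin{proof}
We may assume that $g_j$ converges weakly to $g$. Given $\Lambda>0$, define $\xi_j$ by $\xi_j(0)=0$ and $\om(\cdot,\dot\xi_j)=-\Lambda\langle\cdot,g_j-g\rangle$. Then $\xi_j\to0$ uniformly, and (\ref{liminf}) bounds $\Lambda\limsup\|g_j-g\|^2$ independently of $\Lambda$. So the convergence is strong, and
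$$\ell(\xi):=-\int\om(g,\dot\xi)\,dt\ \le\ \tfrac12\bigl\|B^{1/2}(\xi+\tfrac12g-u)\bigr\|^2\qquad\mbox{for all }\xi\in W^{1,2}.$$
By homogeneity $|\ell(\xi)|\le C\|B^{1/2}\xi\|$. Hence $\ell(\xi)=\langle v,B^{1/2}\xi\rangle$ for some $v$ in the closure of $B^{1/2}W^{1,2}$. Since $\xi$ is free at both ends, $g_v(1)=0$ and $g=g_v$. Finally, let $B^{1/2}\xi$ tend to $v-B^{1/2}(\frac12g-u)$, and use $\langle v,B^{1/2}g\rangle=-2\area(g)$.
\end{proof}

\subsection{Stability: sufficient conditions}

For a path $(x,p)$ in $T^*M$, put $\Aa(x,p)=\int_0^1\bigl(H_t(b(x,p))+p(\dot x)\bigr)dt$. If $f$ is a subsolution, integrating $\frac d{dt}f_t(x(t))$ shows that
\begin{equation}\label{basic}
\Aa\bigl(x,df_t(x)\bigr)>0\qquad\mbox{for every $W^{1,2}$ path $x$ in $M$.}
\end{equation}

\begin{prop}\label{suff}
Let $S\subset F$ be compact. Suppose either that $S$ has constant nullity and no resonant point, or that $S=F$ is clean. If $E|_S$ has no nowhere vanishing section, then $H$ does not have arbitrarily $1$-small subsolutions.
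\end{prop}

With Proposition~\ref{short}(ii), this shows that the third condition of Theorem~\ref{clean} implies the second. When $S$ is a point and $E=0$, it is a form of the sufficient condition of \cite{LM3}.

\begin{proof}
Let $f$ be a $1$-small subsolution. We first attach to each $q\in S$ an orbit $(x_q,p_q)$ of $H\circ b$ with $p_q(0)=p_q(1)=0$ and $\Aa(x_q,p_q)=0$. We then let $g_q(t)$ be the vector dual to $df_t(x_q(t))-p_q(t)$, moved to $T_qM$ by parallel transport. We want $g_q$ to depend continuously on $q$ and to be $L^2$-orthogonal to ${\cal G}_q=\{g_v:v\in\ker\Qq_q\}$.

In the non-resonant case take the constant orbit $(q,0)$. In the clean case, each $z\in Z$ near $F$ gives an orbit $(x_z,p_z)=\Psi^{-1}(z,\phi_tz)$ with both ends on the zero section. These orbits are critical points of $\Aa$, so they all have the same action $0$ as the points of $F$. Let $z$ vary in the fibre over $q$ of a tubular neighbourhood of $F$ in $Z$. The derivative of $z\mapsto X_{p_z}$ at $q$ is $\nu\mapsto d\phi_t(q)\nu-\nu$, an isomorphism onto ${\cal G}_q$. The term $df_t(x_z)$ is $C^1$-small in $z$. By the contraction principle there is a unique $z$ near $q$ for which the orthogonality holds. It is continuous in $q$, and it tends to $q$ uniformly as $f$ becomes small.

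The formula $e\mapsto\int\om(g_q,\dot g_e)\,dt$ defines a continuous section of $E^*|_S$, which must vanish somewhere. Suppose now that we have subsolutions $f^j$ which become arbitrarily small, with zeros $q_j\to q$. Let $N_j=\|g_{q_j}\|_{L^2}$. By (\ref{basic}) applied to $x_{q_j}$, we have $N_j>0$. Put $g_j=g_{q_j}/N_j$.

In a Darboux chart about $q$, apply (\ref{basic}) to $x=x_{q_j}+N_j\xi_j$. Along this path
$$df^j_t(x)-p_{q_j}=N_j\,\om(g_j,\cdot)+o(N_j)(|\xi_j|+|g_j|),$$
and this is uniformly small. Expand $\Aa$ about the orbit $(x_{q_j},p_{q_j})$. The terms of order $0$ and $1$ vanish, and the Hessian of $H_t\circ b$ at $(q,0)$ is $B_t(\de x+\frac12X_{\de p})$. Dividing by $N_j^2$ therefore gives (\ref{liminf}) with $u_j=0$.

Lemma~\ref{limit} yields $v$ with $\|g_v\|=1$ and $\Qq_q(v)\le0$. By (\ref{T}) and the choice of $q_j$, this $v$ is orthogonal to $E_q$. Hence $v\in\ker\Qq_q$. But $g_v$ is orthogonal to ${\cal G}_q$, which is a contradiction.
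\end{proof}

\section{Stability: necessary conditions}

\subsection{The basic estimate}

Let $B_t(x)$ be the covariant Hessian of $H_t$ at any point $x\in M$. For a time-dependent vector field $u$, put
$$s_x(u)=\int_0^1dH_t(x)\,u_t(x)\,dt,\qquad Q_x(u)=\tfrac12\int_0^1B_t(x)\bigl(u_t(x)\bigr)dt+\area(g),$$
where $g(0)=0$ and $\om(\dot g,\cdot)=B_t(x)u_t(x)$. At $q\in F$ the function $x\mapsto s_x(u)$ vanishes, and its differential is $D_qu=\int B_tu_t(q)\,dt$. If $D_qu=0$, then $Q_q(u)=\Qq_q(B^{1/2}u)$. Since $H_t\ge0$, we also have the standard bound $|dH_t|\le C\sqrt{H_t}$.

\begin{lemma}\label{estimate}
There are $\eps_0,C>0$ with the following property. Suppose that $0<\eps<\eps_0$, that $\de:M\to(0,\eps]$ is a function, and that the smooth vector field $V_t$ satisfies
$$|V_t|\le\de,\qquad|\nabla V_t|\le\eps,\qquad(\sqrt{H_t}+\de)\,|\nabla^2V_t|\le\eps .$$
Then $G_t=H_t-(1-\eps)H_t\circ\exp(-V_t)$ satisfies $G\le H$, $\|dG_t\|_{C^1}\le C\eps$ and
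$$f^G(x)\ \ge\ \tfrac\eps2\bH(x)+s_x(V)-Q_x(V)-C\eps\,\de(x)^2 .$$
\end{lemma}
\begin{proof}
Clearly $G\le H$. Put $\theta=\exp(-V_t)$. In charts $d\theta={\rm id}+O(\eps)$ and $d^2\theta=O(|\nabla^2V_t|+\eps)$, while $|dH_t\circ\theta|\le C(\sqrt{H_t}+\de)$. The chain rule gives the bound on $dG_t$. By Taylor's formula,
$$G_t=\eps H_t+(1-\eps)\bigl(dH_t(V_t)-\tfrac12B_t(V_t)\bigr)+O(\de^3),\qquad dG_t=B_tV_t+O(\eps\sqrt{H_t}+\eps\de).$$
Apply Lemma~\ref{gf}(iii), in which $m=O(\de+\eps\bH^{1/2})$. We obtain
$$f^G=\eps\bH+s_x(V)-Q_x(V)+O\bigl(\eps\de\bH^{1/2}+\eps\de^2+\eps^2\bH\bigr),$$
and the lemma follows.
\end{proof}

The next result completes the proof of Theorem~\ref{clean}. When $F$ is finite it recovers the necessary condition of \cite{LM1} for minima of nullity zero.

\begin{prop}
Suppose that $F$ is a submanifold with $T_qF=K_q$, and that there is a continuous family $v_q\in E_q\setminus\{0\}$, $q\in F$. Then $\ga$ is not stable.
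\end{prop}
\begin{proof}
Each $v_{q_0}$ has the form $B^{1/2}u$ with $u$ smooth. Extend $u$ to a time-dependent vector field. Since $\int B_t\,dt$ is invertible normally to $F$, we may add a time-independent field, small near $q_0$, so that $D_qu=0$ along $F$. A partition of unity now gives a single $u$ with $D_qu=0$ on $F$ and with $B^{1/2}u(q)$ as close to $v_q$ as we wish. Thus $Q_x(u)\le-c<0$ near $F$, and $|s_x(u)|\le C\,{\rm dist}(x,F)^2\le C'\bH(x)$.

Fix $\eps\ll c$, and apply Lemma~\ref{estimate} to $V=\de u$ with a small constant $\de$. Near $F$ we get $f^G\ge c\de^2/2$. Away from $F$, the term $\eps\bH/2$ dominates the others. As $\de\to0$, the function $G$ tends to $\eps H$ in $C^\infty$. So Proposition~\ref{short}(i) applies with $r=\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Assume that $\ind q>\nul q$ at every $q\in F$. We will construct arbitrarily $1$-small $G\le H$ with $f^G>0$. By Proposition~\ref{short}(i), applied to $H^-$ and to $H^+$, this proves the theorem.

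The difficulty is that $s_x(V)$ may outweigh the gain $-Q_x(V)$ at points near $F$. We avoid this by turning $V$ within the negative space of $Q$. The hypothesis provides enough room to do so.

\step{Step 1. A finite dimensional space of motions.}
There are a finite dimensional Euclidean space $\Uu$ of time-dependent vector fields and a constant $c>0$ such that, for each $q\in F$,
\begin{itemize}
\item $D_q$ has rank $2n-\nul q$ on $\Uu$;
\item its kernel contains a subspace of dimension $\nul q+1$ on which $Q_q(u)\le-3c|u|^2$.
\end{itemize}
To see this, let $q_0\in F$ have nullity $d$. By hypothesis there is a space $\Uu_0\subset\ker D_{q_0}$ of dimension $d+1$ on which $Q_{q_0}$ is negative definite. Choose a space $\Uu_1$ of dimension $2n-d$ on which $D_{q_0}$ is injective. For $q\in F$ near $q_0$, the rank of $D_q$ is at most $2n-\nul q$, so its kernel in $\Uu_0\oplus\Uu_1$ has dimension at least $\nul q+1$. The unit vectors of this kernel are close to $\Uu_0$, so $Q_q$ is uniformly negative on them. Cover $F$ by finitely many such neighbourhoods. Let $\Uu$ be spanned by the corresponding spaces, together with time-independent fields which span every tangent space.

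Put $\Gamma_x(u)=s_x(u)-Q_x(u)-c|u|^2$. Call a map $U:M\to\Uu$ {\bf $\eta$-slow} if it is $\eta$-Lipschitz and $|U|\le\eta$. We write $\Gamma(U)$ for the function $\Gamma_x(U(x))$. Steps 2--4 prove:
\begin{equation}\label{select}
\mbox{for every $\eta>0$ there is an $\eta$-slow $U$ with }\ \Gamma(U)+\eta\bH>0\ \mbox{ on }M.
\end{equation}

\step{Step 2. General position.}
The proof of the following lemma uses Donaldson's scheme \cite{D} of successive perturbations on families of disjoint balls.

\begin{lemma}\label{position}
Let $\rho\ge0$ be a bounded $1$-Lipschitz function on $\R^d$, and let $s:\{\rho>0\}\to\R^{d+1}$ be locally $1$-Lipschitz. There is a map $v:\{\rho>0\}\to S^d$ such that $s\cdot v\ge-\rho$, and such that $\rho v$, extended by zero, is Lipschitz with a constant depending only on $d$.
\end{lemma}
\begin{proof}
The case $d=0$ is trivial. Otherwise cover $\{\rho>0\}$ by balls $D_i$ with centres $y_i$ and radii $r_i=\rho(y_i)/10$, whose doubles fall into $N=N(d)$ families of disjoint balls. On $2D_i$ we have $8r_i\le\rho\le12r_i$. Let $\chi_i$ be a cut-off function, equal to $1$ on $D_i$ and $0$ outside $2D_i$, with Lipschitz constant $1/r_i$.

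At stage $m=1,\dots,N$ we add to $s$ terms $\chi_ia_i$ with $|a_i|\le\theta_mr_i$, one for each ball of the $m$th family. We take $\sum\theta_m\le1$, so the map stays locally $2$-Lipschitz. The $\tau r_i$-neighbourhood of the image of $D_i$ in $\R^{d+1}$ then has volume at most $C\tau r_i^{d+1}$. Hence, for some $\tau_m>0$ depending only on $\theta_m$ and $d$, we can choose $a_i$ so that the new map has norm at least $\tau_mr_i$ on $D_i$. Choose the later $\theta_{m'}$ so small that their sum is at most $\tau_m/3$.

The final map $\tilde s$ satisfies $|\tilde s-s|\le\rho$ and $|\tilde s|\ge c(d)\rho$. Take $v=\tilde s/|\tilde s|$. Its local Lipschitz constant is at most $C(d)/\rho$, and $s\cdot v\ge-|\tilde s-s|$.
\end{proof}

\step{Step 3. The local construction.}
Call a compact set $S\subset F$ {\bf elementary} if the following hold.
\begin{itemize}
\item The nullity has a constant value $d$ on $S$.
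\item There is a continuous family of linear isometries $e(q):\R^{d+1}\to\ker D_q\subset\Uu$, $q\in S$, with $Q_q(e\si)\le-\frac52c|\si|^2$.
\item $S$ lies in a chart $(y,w)\in\R^d\times\R^{2n-d}$ on which $\bH\ge c_1|w|^2$, where $c_1>0$.
\end{itemize}
If $\nul q_0=d$, every compact set of points of nullity $d$ close enough to $q_0$ is elementary. The second property follows from Step 1, because $D_q$ has constant rank on such a set. For the third, choose coordinates in which $\p_w^2\bH$ is positive definite, and straighten the graph $\{\p_w\bH=0\}$.

\begin{lemma}\label{local}
Let $S$ be elementary and $\eta>0$. There are an open set $O\supset S$ and $\eta'\in(0,\eta]$ such that, for every $\eta'$-slow $U$, some $\eta$-slow $U'$ satisfies
$$\Gamma(U+U')+\eta\bH\ \ge\ \Gamma(U)$$
on $M$, with strict inequality on $O$.
\end{lemma}
\begin{proof}
Let $\tau>0$ be small. Approximate $e$ by a smooth family of isometries into $\Uu$, defined near $S$, with $Q_x(e\si)\le-2c|\si|^2$ and with $|D_qe(q)|<\tau$ on $S$. The map $x\mapsto s_x\circ e(x)\in\R^{d+1}$ has derivative $D_qe(q)$ at $q\in S$. So its derivative is less than $\tau$ on a small neighbourhood $N=N_0\times\{|w|<2r\}$ of $S$. On $N$,
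$$\Gamma_x(U+e\si)-\Gamma_x(U)\ \ge\ s'(x)\cdot\si+c|\si|^2,$$
where $s'(x)$ is $s_x\circ e(x)$ plus a term which is linear in $U(x)$ and has smooth coefficients. Choose $\eta'$ so small that $s'$ is locally $2\tau$-Lipschitz.

Let $\rho(y)$ be the smaller of ${\rm dist}(y,\R^d\setminus N_0)$ and a tiny constant $\rho_0$. Apply Lemma~\ref{position} to $s'(\cdot,0)/2\tau$, and put $\si=(4\tau/c)\rho v$. Then $s'(y,0)\cdot\si\ge-\frac c2|\si|^2$. Therefore, on $N$,
$$s'(y,w)\cdot\si+c|\si|^2\ \ge\ \tfrac c2|\si|^2-2\tau|w||\si|\ \ge\ \tfrac c4|\si|^2-\tfrac{4\tau^2}c|w|^2\ \ge\ \tfrac c4|\si|^2-\eta\bH,$$
provided that $4\tau^2\le cc_1\eta$.

Put $U'=\chi(w)e(x)\si(y)$, where $\chi=1$ for $|w|\le r$ and $\chi=0$ near $|w|=2r$. Where $|w|\ge r$ we have $\bH\ge c_1r^2$, while $\Gamma$ changes by $O(\rho_0)$. The Lipschitz constant of $U'$ is at most $C\tau+O(\rho_0)$, where $C$ depends only on $c$ and the chart. So the lemma holds with $O=N_0\times\{|w|<r\}$ if we choose first $\tau$ and then $\rho_0$ small enough.
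\end{proof}

\step{Step 4. Induction on the nullity.}
Call a compact set $S'\subset F$ {\bf removable} if, for each $\eta>0$, there is an $\eta$-slow $U$ with $\Gamma(U)+\eta\bH\ge0$ on $M$ and $>0$ on $S'$. The empty set is removable, with $U=0$.

Suppose that $S\subset S'$ is elementary and that all compact subsets of $S'\setminus S$ are removable. Then $S'$ is removable. Indeed, take $O$ and $\eta'$ from Lemma~\ref{local}, and choose $U$ for the set $S'\setminus O$ and the number $\eta'$. Then $U+U'$ works for $S'$ and the number $2\eta$.

The nullity is upper semicontinuous. So the set where it attains its maximum $d$ on $S'$ is compact, and is a union of finitely many elementary sets $S_1,\dots,S_N$. For a compact subset of $S'\setminus S_1$, either the maximal nullity is less than $d$, or $N-1$ elementary sets suffice. By induction on $(d,N)$, every compact subset of $F$ is removable. Since $\bH>0$ off $F$, the removability of $F$, applied with $\eta/2$, gives (\ref{select}).

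\step{Step 5. Smoothing.}
We choose constants in the order $\eps$, $A$, $\eta$, $\de_0$, with $A$ large and the others small. The constants $C$ below are independent of them.

Take $U$ as in (\ref{select}), and put $\de=|U|+\de_0\le2\eta$. Since $\de$ is $\eta$-Lipschitz, there is a Whitney partition of unity $\chi_i$ of bounded multiplicity, supported in balls of radius $\de(x_i)$ about points $x_i$, with $|\nabla^j\chi_i|\le C\de^{-j}$ for $j=1,2$. Put $\tilde U=\sum\chi_iU(x_i)$ and $\tilde\de=\sum\chi_i\de(x_i)$. Then
$$|\tilde U-U|\le C\eta\de,\qquad|\nabla\tilde U|\le C\eta,\qquad|\nabla^2\tilde U|\le C\eta/\de,$$
and the same bounds hold for $\tilde\de$. Let $\chi$ equal $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Define
$$V_t(x)=\chi\Bigl(\frac{H_t(x)}{A\tilde\de(x)^2}\Bigr)\,\tilde U(x)_t(x).$$
On the support of $V_t$ we have $|dH_t|\le C\sqrt{H_t}\le C'\sqrt A\,\de$. It follows that
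$$|V_t|\le C\de,\qquad|\nabla V_t|\le C(A^{-1/2}+\eta),\qquad|\nabla^2V_t|\le C(A^{-1}+\eta)/\de .$$
So Lemma~\ref{estimate} applies, with $C\de$ in place of $\de$, once $A$ is large and $\eta\sqrt A$ is small.

Fix $x$. The cut-off acts only on the set $I$ of times at which $H_t(x)>A\tilde\de^2$, and $|I|\le\bH/(A\tilde\de^2)$. It changes $s_x$ by at most $C\de\int_I\sqrt{H_t}\,dt\le C'\bH/\sqrt A$, and $Q_x$ by at most $C\de^2|I|\le C'\bH/A$. Replacing $\tilde U$ by $U$ changes $s_x-Q_x$ by at most $C\eta(\bH+\de^2)$. Hence
\begin{align*}
f^G&\ \ge\ \Gamma(U)+\bigl(\tfrac\eps2-CA^{-1/2}-C\eta\bigr)\bH+c|U|^2-C(\eps+\eta)(|U|+\de_0)^2\\
&\ \ge\ \Gamma(U)+\eta\bH-c\,\de_0^2 .
\end{align*}
By (\ref{select}) and compactness, this is positive when $\de_0$ is small. Since $G\le H$ and $\|dG_t\|_{C^1}\le C\eps$, the proof is complete.\hfill$\Box$

\section{Stable geodesics of positive index}

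This section proves Theorem~\ref{examples}. Let $K\subset\R^{2n}$ be the common kernel of the $B_t$. Choose an orthonormal basis $e_i=B^{1/2}u^i$, $1\le i\le k$, of $E$ consisting of eigenvectors of $T$, and write $\Qq(e_i)=-a_i<0$.

Let $Y\subset K$ be a subspace, and let $s:Y\to\R^k$ be a homogeneous polynomial map of degree $2$ or $3$ which vanishes only at $0$. Extend $s$ to $\R^{2n}$ by orthogonal projection. Near the origin of a Darboux chart put
$$H_t(x)=\tfrac12B_t\Bigl(x-\sum_is_i(x)u^i_t\Bigr)+|x|^8 .$$
The Hessian at $0$ is $B_t$. The last term only serves to make $0$ the unique fixed minimum. The arguments below use nothing but upper bounds for $H$, so it may be omitted when it is not needed, as in (\ref{ex}).

Using a cut-off function, join $H_t$ to an autonomous function $h\ge1$ which has a unique maximum, non-degenerate, with small Hessian and outside the chart. This maximum is non-resonant and has index $0$, so Proposition~\ref{suff} applies to $H^+$. By Proposition~\ref{short}(ii), it remains to exclude small subsolutions for $H=H^-$.

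By (\ref{T}), $\langle v,e_i\rangle$ is a fixed multiple of $\int\om(g_v,\dot g_{e_i})\,dt$. Given a subsolution $f$ and $y\in Y$, let $\si_i(y)$ be the same multiple of $\int\om(X_{f_t}(y),\dot g_{e_i})\,dt$.

\begin{lemma}\label{key}
For each $\kappa>0$ there is $r\in(0,1)$ such that every sufficiently $1$-small subsolution satisfies
$$\sum_ia_i\si_i^2-\si\cdot s+\kappa\bigl(|\si|^2+|s|^2\bigr)>0\qquad\mbox{on }\{y\in Y:|y|\le r\}.$$
\end{lemma}
\begin{proof}
Otherwise the inequality fails at points $y_j\to0$ for subsolutions $f^j$ which become arbitrarily small. Put $N_j=\|X_{f^j_t}(y_j)\|_{L^2}+|s(y_j)|$. This is positive, since otherwise $y_j=0$ and the constant path contradicts (\ref{basic}). Put $g_j=X_{f^j_t}(y_j)/N_j$ and $u_j=\sum s_i(y_j)u^i/N_j$. We may assume that $s(y_j)/N_j$ converges to some $\hat s$.

Apply (\ref{basic}) to $x=y_j+N_j\xi_j$. Along this path
$$b(x,df^j_t)=y_j+N_j(\xi_j+\tfrac12g_j)+o(N_j)(|\xi_j|+|g_j|).$$
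Moreover $B_ty_j=0$, $ds(0)=0$ and $|y_j|^8=o(|s(y_j)|^2)$. Dividing by $N_j^2$ therefore gives (\ref{liminf}).

Lemma~\ref{limit} yields $v$ with $\|g_v\|+|\hat s|=1$ and $\Qq(v)+\hat\si\cdot\hat s\le0$, where $\hat\si_i=\langle v,e_i\rangle$. Let $v^\perp$ be the component of $v$ orthogonal to $E$. Then
$$\Qq(v^\perp)\ \le\ \sum a_i\hat\si_i^2-\hat\si\cdot\hat s\ \le\ -\kappa\bigl(|\hat\si|^2+|\hat s|^2\bigr),$$
the second inequality by the choice of $y_j$. Since $B$ is non-resonant, $\Qq$ is positive definite on $E^\perp$. Hence $v=0$ and $\hat s=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}(i)]
Since $k\le d$, we may take $Y\cong\R^k$, and let $s(y)$ be a positive multiple of $|y|^2y$. Choose $\kappa$ with $\kappa(1+4a_i^2)\le a_i$ for all $i$, and let $r$ be as in the lemma. If $f$ is small enough, the vector field with components $s_i-2a_i\si_i$ points outwards on the sphere $|y|=r$. By Brouwer's theorem it vanishes at some point of the ball. At that point the expression in Lemma~\ref{key} equals $\sum\bigl(\kappa(1+4a_i^2)-a_i\bigr)\si_i^2\le0$. So there are no arbitrarily $1$-small subsolutions.
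\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}(ii)]
Take $Y=K\cong\R^d$. We choose quadratic forms $s_1,\dots,s_k$ such that
\begin{description}
\item[(a)] no non-trivial linear combination of them is semidefinite;
\item[(b)] they have no common real zero except the origin;
\item[(c)] the $kd$ cubic forms $y_js_i$ are linearly independent.
\end{description}
Condition (a) is open. It holds for independent traceless forms, and these exist because the hypothesis forces $d\ge4$ and $k<d(d+1)/2$. Condition (b) is generic because $k\ge d$. Hochster and Laksov \cite{HL} proved that for generic quadratic forms the $y_js_i$ span a space of dimension $\min\bigl(kd,\binom{d+2}3\bigr)$. So (c) is generic too, since $k\le(d+1)(d+2)/6$.

Suppose that there are arbitrarily $\infty$-small subsolutions. Let $r_j$ be given by Lemma~\ref{key} for $\kappa=1/j$. Choose subsolutions to which that lemma applies, and whose maps $\si^j$ satisfy $\|\si^j\|_{C^2}\le(r_j/j)^2$. The lemma at $y=0$ shows that $\si^j(0)\ne0$. Put
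$$\rho_j=\max\bigl(|\si^j(0)|^{1/2},|d\si^j(0)|\bigr)\le r_j/j .$$
A subsequence of the maps $\si^j(\rho_jy)/\rho_j^2$ converges locally uniformly to a non-zero affine map $w(y)=w_0+w_1y$. Since $s$ is quadratic, the lemma gives in the limit
$$\sum_ia_i\,(w(y))_i^2-w(y)\cdot s(y)\ \ge\ 0\qquad\mbox{for all }y\in\R^d .$$
The cubic part $-(w_1y)\cdot s(y)$ of this polynomial is odd, so it vanishes identically, and $w_1=0$ by (c). The leading part is then $-w_0\cdot s(y)$, which must be non-negative, so $w_0=0$ by (a). This contradiction shows that the path is stable.
\end{proof}

\end{document}
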